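# Metastable adaptive dynamics with fast cycles: an averaging theorem and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esser and Kraut proved that a logistic birth–death population on a finite trait graph converges, on the time scale $1/(K\mu^L)$, to a jump process between evolutionary stable conditions. They assumed that the population is never trapped in a cycle of faster transitions, and they conjectured an averaging principle for the trapped case. We prove the averaging principle under a strictly weaker deterministic hypothesis, which allows nested cycles. We also show that the conjecture is false in general. On the graph for which it was proposed, the escape time can be $K^{2+\kappa+o(1)}$, for any $\kappa\in(0,1/3)$, instead of the predicted $K^{7/3}$.

## 1. Introduction

Consider the individual-based model of adaptive dynamics with carrying capacity $K$ and mutation probability $\mu=K^{-1/\alpha}$.

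**Previous results.** Champagnat [C] and Champagnat and Méléard [CM] treated the time scale $1/(K\mu)$ for rare mutations. Bovier, Coquille and Smadi [BCS] showed that a linear fitness valley of width $L>\alpha$ is crossed after an exponential time of order $1/(K\mu^L)$. Coquille, Kraut and Smadi [CKS] described the $\ln K$ time scale on any finite graph.

The most general result on longer time scales is [EK, Theorem 2.11], in the arXiv numbering. It gives convergence on the scale $1/(K\mu^L)$ to a jump process between evolutionary stable conditions (ESCs). Its Assumption 3 requires that, after crossing a valley of width $L$, the population almost surely reaches, in finitely many further crossings, an ESC whose valleys all have width at least $L$.

Remarks 12 and 14 of [EK] conjecture what happens otherwise: a cluster of fast transitions should be left through its shortest valleys, at rates averaged over its stationary law. The obstacle is that errors accumulate over a diverging number of transitions. The later paper [EK2] treats one valley in a periodic environment, and [BK] is a recent survey. I know of no work that relaxes Assumption 3.

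**New results.**

- Theorem 1 proves the averaging principle under a deterministic "no shortcut" condition (NS).
- Theorem 2 shows that the hypotheses of [EK, Theorem 2.11] imply (NS). It also verifies (NS) for a class of graphs with arbitrary cycle structure.
- Theorem 3 treats the cycle left open in [EK, Example 5]. It proves the conjecture in one parameter range and refutes it in another.

The conjecture can fail because a cycle repeats each selective sweep polynomially often, so polynomially unlikely sweeps do occur. We control them by a cost functional, in the spirit of Freidlin and Wentzell [FW], on the logarithmic trajectories of [BCS, CKS]. Escape rates and hierarchies of finite chains are familiar from [BL, FK].

## 2. Setting and results

### The model

Let $V$ be finite and let $N_x(t)$ count the individuals of trait $x$. Each of them produces trait $x$ at rate $b_x(1-\mu)$, produces trait $z$ at rate $b_x\mu\, m(x,z)$, and dies at rate $d_x+\sum_z c(x,z)N_z/K$. All parameters are nonnegative, with $b_x>0$, $c(x,x)>0$ and $m(x,x)=0$. As in [EK], $\alpha>0$ is not an integer. Put
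$$\Lambda=\ln(1/\mu),\qquad \eta_0=\lceil\alpha\rceil-\alpha .$$
Write $z\to x$, and call $z$ a *parent* of $x$, if $m(z,x)>0$. Let $\ell$ be the directed graph distance.

Let $f_x(n)=b_x-d_x-\sum_z c(x,z)n_z$. A *community* is a nonempty set $\mathbf u\subseteq V$ on which the Lotka–Volterra system $\dot n_x=f_x(n)n_x$ has an asymptotically stable positive equilibrium $\bar n(\mathbf u)$. Put $f(x,\mathbf u)=f_x(\bar n(\mathbf u))$. As in [EK], we assume $f(x,\mathbf u)\ne0$ for $x\notin\mathbf u$, and call $x$ *fit* or *unfit* according to the sign.

We identify $\{x\}$ with $x$ and write $x\ll z$ if $f(z,x)>0>f(x,z)$. In that case $\bar n(z)$ attracts all positive solutions of the two-trait system.

A community $\mathbf v$ is an *ESC* if $V_\alpha(\mathbf v)=\{x:\ell(\mathbf v,x)<\alpha\}$ contains no fit trait. When $\mathbf v$ is clear, we write $\ell(x)=\ell(\mathbf v,x)$. Set $a_x=\bar n_x(\mathbf v)$ for $x\in\mathbf v$, and define recursively
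$$a_x=\frac{1}{|f(x,\mathbf v)|}\sum_{z:\,\ell(z)=\ell(x)-1}a_zb_z\,m(z,x).$$
The *well* $W_\varepsilon(\mathbf v)$ is the set of states with $|N_x/(K\mu^{\ell(x)})-a_x|\le\varepsilon$ on $V_\alpha(\mathbf v)$ and $N_x=0$ elsewhere.

### Histories

Measure time in units of $\Lambda$, and think of $y_x\approx\ln N_x/\Lambda$ as the *height* of $x$. The *price* of $x$ is
$$p_x=\Big(1-\max_{z\to x}y_z\Big)_+,\qquad \max\emptyset=0 .$$

A *history* from an ESC $\mathbf v$ consists of a continuous path $y:[0,\zeta)\to[0,\alpha]^V$ and, for rational $t<\zeta$, sets of *living* traits $A(t)\supseteq\{x:y_x(t)>0\}$. It starts from $y(0)=y^{\mathbf v}:=(\alpha-\ell(\mathbf v,\cdot))_+$ and $A(0)=V_\alpha(\mathbf v)$. It is divided into *phases*, the first with residents $\mathbf v$, according to three rules.

1. In a phase that starts at time $s$ with residents $\mathbf u$,
$$y_x(t)=\max_z\big[y_z(s)+f(z,\mathbf u)(t-t_z)_+-\ell(z,x)\big]_+,\tag{1}$$
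where $t_z=\inf\{t\ge s:y_z(t)>0\}$ is the *take-off time* of $z$.
2. The phase ends when a trait fit for $\mathbf u$ reaches height $\alpha$. Suppose exactly one trait $w$ does so, and the system on $\mathbf u\cup\{w\}$ has an asymptotically stable equilibrium $\bar n(\mathbf u')$ attracting all positive solutions. Then the next phase has residents $\mathbf u'$. Otherwise the history stops.
3. The history also stops if phases accumulate. If it never stops, $\zeta=\infty$.

The *founders* are the traits fit for $\mathbf v$ that take off first. Ties are allowed.

For rational $s<t$, call $B\subseteq V$ *admissible* if $B\supseteq A(t)\setminus A(s)$ and every $x\in B$ is the end of a path of positive length that starts in $A(s)$ and then stays in $B$. Define the *upkeep* $\sigma_x(s,t)=(t-s)|f(x,\mathbf u)|$ if $[s,t]$ lies in the interior of a phase with residents $\mathbf u$ and $y_x=0$ on $[s,t]$. Otherwise put $\sigma_x(s,t)=0$. Let
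$$J(s,t)=\min_{B\text{ admissible}}\Big\{\sum_{x\in B}\min_{[s,t]}p_x+\sum_{x\in A(t)\setminus B}\sigma_x(s,t)\Big\},$$
with $\min\emptyset=\infty$. The *cost* of the history is the supremum of $\sum_iJ(t_{i-1},t_i)$ over rational $0=t_0<\dots<t_n<\zeta$. Its *width* is $\alpha$ plus its cost.

Thus a history pays for unlikely mutants and for keeping a trait alive at height zero. A plain crossing of a valley of width $\ell$ has width $\ell$.

### The valley chain

Let $w$ be fit for the ESC $\mathbf v$. The *$\ln K$-algorithm* of [CKS, EK] is the path $y$ in which $w$ takes off at time $0$, and in which, in every phase, any other fit trait of height zero takes off when its price first vanishes.

As in [EK], we require that it never stops, has finitely many phases, and is *non-degenerate*: a trait with height zero at the end of a phase has positive price there and had height zero just before. These are the criteria (a)–(d) of [EK, Appendix A.2]. We read (d) as also covering a trait that reappears after dying out in the same phase.

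Call $(\mathbf v,w)$ a *channel* if these requirements hold, $\ell(\mathbf v,w)<\infty$, and no other fit trait lies on a geodesic from $\mathbf v$ to $w$. Its *width* is $\ell(\mathbf v,w)$ and its *target* is the final set of residents. Its rate constant is
$$R(\mathbf v,w)=\frac{f(w,\mathbf v)}{b_w}\sum_{z:\,\ell(z)=\ell(w)-1}a_zb_z\,m(z,w).$$
For a nearest fit trait this is the constant of [EK], in the simplified form of [EK2]. We do not require $w$ to be nearest.

Fix an integer $L>\alpha$ and put $\theta=1/(K\mu^L)$. Fix a set $S$ of ESCs and a set $\mathcal C$ of channels with sources and targets in $S$. The *valley chain* $Y$ is the Markov chain on $S$ in which each $(\mathbf v,w)\in\mathcal C$ moves $\mathbf v$ to its target at rate $R(\mathbf v,w)K\mu^{\ell(\mathbf v,w)}$. Let $Q$ be its generator, extended by an isolated state $\dagger$.

Form $Q'$ by adding a jump of rate $1/\theta$ between each ordered pair of distinct states of $S\cup\{\dagger\}$. For $\mathbf w\neq\mathbf v$, let $\operatorname{esc}(\mathbf v,\mathbf w)$ be the rate at which the $Q'$-chain, while at $\mathbf v$, starts an excursion that hits $\mathbf w$ before returning. It equals $K$ times a positive rational function of $\mu$. Hence
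$$\operatorname{esc}(\mathbf v,\mathbf w)\asymp K\mu^{g(\mathbf v,\mathbf w)}\quad\text{for an integer }g(\mathbf v,\mathbf w)\in(\alpha,L].$$

A history *ends in* $\mathbf w\in S$ if it has an infinite last phase with residents $\mathbf w$. Otherwise it ends in $\dagger$. A history from $\mathbf v$ is *regular* if it ends in $\mathbf v$, or if it ends in some $\mathbf w\in S$ and every founder $w$ gives a channel $(\mathbf v,w)\in\mathcal C$ with target $\mathbf w$.

> **(NS)** Every irregular history from $\mathbf v\in S$ that ends in $\mathbf w\in S\cup\{\dagger\}$ has width greater than $g(\mathbf v,\mathbf w)$.

This condition does not involve $K$. It permits many irregular sweeps before time $\theta$, provided the valley chain has a faster route to the same place.

### Results

We start from an *asymptotic ESC* for $\mathbf v_0$. This means that $N_x(0)\asymp K\mu^{\ell(\mathbf v_0,x)}$ on $V_\alpha(\mathbf v_0)$ and $N_x(0)=0$ elsewhere. As is implicit in [EK], the resident densities lie in a compact subset of the basin of $\bar n(\mathbf v_0)$.

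**Theorem 1.** Assume (NS) and $\mathbf v_0\in S$.

(a) For all small $\varepsilon>0$, all $T_0<\infty$ and all $\mathbf v_1,\dots,\mathbf v_n\in S$,
$$\mathbb P\big(N(t_i)\in W_\varepsilon(\mathbf v_i),\ 1\le i\le n\big)-\mathbb P_{\mathbf v_0}\big(Y(t_i)=\mathbf v_i,\ 1\le i\le n\big)\longrightarrow0 .$$
The convergence is uniform over $0=t_0<\dots<t_n\le T_0\theta$ with gaps at least $2\Lambda$.

(b) There are probability measures $\pi_i$ on disjoint *clusters* $S_i\subseteq S$, probability vectors $(h_i(\mathbf v))_i$ with $h_i=1$ on $S_i$, and a generator $\hat Q$ such that, for $t>0$,
$$e^{t\theta Q}(\mathbf v,\mathbf w)\to\sum_{i,j}h_i(\mathbf v)\,e^{t\hat Q}(i,j)\,\pi_j(\mathbf w).$$
Hence $(N(t\theta)/K)_{t>0}$ converges in finite-dimensional distributions to $(\bar n(\mathbf X_t))_{t>0}$. The cluster of $\mathbf X_t$ is a Markov chain with generator $\hat Q$. Given the clusters, the states at distinct times are independent with laws $\pi_i$.

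(c) Suppose only two widths $L'<L$ occur, so that $\theta Q=\mu^{L'-L}Q_1+Q_2$. Then $S_i$, $\pi_i$ and $h_i$ are the recurrent classes, stationary laws and absorption probabilities of $Q_1$, and $\hat Q(i,j)=\pi_iQ_2h_j$.

Part (c) is the formula conjectured in [EK].

**Theorem 2.** In each of the following cases, (NS) holds for suitable $S$ and $\mathcal C$.

(i) The hypotheses of [EK, Theorem 2.11] hold. Theorem 1 then gives the conclusion of that theorem.

(ii) The trait graph is obtained from a simple digraph on a set of *peaks* by replacing each arc with a directed path of length in $[\ell_0,L]$, where $\alpha<\ell_0\le L<2\ell_0-\alpha$. Peaks have $b>d$, the inserted traits have $b<d$, and $v\ll w$ for each arc $(v,w)$. Here $S$ is the set of peaks and $\mathcal C$ is the set of arcs.

The next graph is the cycle and exit of [EK, Example 5], with its traits $3,7,2,8,4$ renamed $1,\dots,5$.

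**Theorem 3.** Let the edges be $1\to2\to3\to1$ and $1\to4\to5$. Let $\alpha<1$ and $b_x>d_x$ for all $x$, and assume
$$1\ll2\ll3\ll1,\qquad 1\ll5,\qquad 4\ll5,\qquad f(4,1)<0 .$$
Start at one of the ESCs $1,2,3$. Let $T_{\rm ex}$ be the first time at which the traits $1,2,3$ are all extinct. Indices $i$ below run over the cycle, modulo 3.

(a) Suppose $f(4,2)<0$, $f(4,3)<0$ and $\prod_i|f(i,i+1)|>\prod_if(i+1,i)$. Then (NS) holds with $L=2$. Moreover $K\mu^2T_{\rm ex}$ converges in law to an exponential variable of rate $\pi(1)R(1,5)$, where $\pi$ is the probability vector with $\pi(i)\propto1/R(i,i+1)$.

(b) Let $\alpha=3/5$ and $\kappa\in(0,1/3)$. Take $b_x=3$, $d_x=1$, $c(x,x)=2$ and $c(x,z)=2-f(x,z)$, where
$$f(i+1,i)=f(5,1)=f(5,4)=1,\qquad f(4,3)=\tfrac12,\qquad f(4,2)=-\kappa,$$
and $f(x,z)=-3$ for all other $x\ne z$. Then there is no polymorphic community, and
$$\ln T_{\rm ex}/\ln K\to2+\kappa\quad\text{in probability},$$
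although $1/(K\mu^2)=K^{7/3}$.

In (b) the exponent varies continuously with a fitness value, so valley widths alone cannot determine it. The proof also shows that all irregular histories have width at least $g-\frac35(\frac13-\kappa)$. Letting $\kappa\uparrow1/3$, we see that the threshold $g$ in (NS) cannot be lowered by any fixed positive amount. I do not claim that (NS) is necessary in every individual model.

## 3. Two facts about histories

At the profile $y^{\mathbf v}$, traits at distance $\lceil\alpha\rceil$ from $\mathbf v$ have price $\eta_0$, and more distant traits have price 1. Suppose a path leads from $V_\alpha=V_\alpha(\mathbf v)$ through $B$ to some $x\notin V_\alpha$. It meets every distance from $\lceil\alpha\rceil$ to $\ell(x)$, so
$$\sum_{z\in B\setminus V_\alpha}p_z\ge\ell(x)-\alpha.\tag{2}$$
The left side exceeds the right by at least $\eta_0$ unless $B\setminus V_\alpha$ lies on a geodesic from $\mathbf v$ to $x$.

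**Lemma 4.** (a) If a history of finite cost ends in $\mathbf w\in S$, then $y(t)=y^{\mathbf w}$ and $A(t)=V_\alpha(\mathbf w)$ for all large $t$.

(b) A history from $\mathbf v$ with founder $w$ has width at least $\ell(\mathbf v,w)$. If $(\mathbf v,w)$ is a channel and equality holds, then $y$ follows the $\ln K$-algorithm from the take-off of $w$ onwards.

*Proof.* (a) No fit trait takes off in the last phase, since it would reach height $\alpha$. By (1), eventually $y=y^{\mathbf w}$. From then on, any $x\in A(t)\setminus V_\alpha(\mathbf w)$ forces $J(t-1,t)\ge\min(\eta_0,|f(x,\mathbf w)|)$. As the cost is finite, this cannot happen for arbitrarily large $t$.

(b) Let $w$ take off at $t_0$. Then $y=y^{\mathbf v}$ on $[0,t_0]$, and (2) gives $\liminf_{t\downarrow t_0}J(0,t)\ge\ell(w)-\alpha$.

Now suppose equality holds for a channel. For $t$ slightly above $t_0$, the minimising set $B$ has $B\setminus V_\alpha$ on a geodesic to $w$. So $w$ is the only fit trait in $A(t)$. Also $J(s,t)=0$ whenever $t_0<s<t$. Hence two rules hold after $t_0$:

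- An absent trait stays absent while its price is positive.
- A trait with height zero and positive price on an interval inside a phase is absent at the end of that interval.

Compare $y$ with the algorithm phase by phase, starting just after $t_0$. Each fit trait of height zero begins the phase absent and with positive price. For the first phase this was just shown. For later phases it follows from non-degeneracy and the two rules. Such a trait therefore cannot take off before its price vanishes.

Unfit traits of initial height zero contribute nothing to (1), so heights are convex within a phase. A parent that rises to height 1 thus exceeds 1 immediately afterwards. So the trait takes off exactly when its price vanishes, as in the algorithm. ∎

## 4. Pathwise estimates

Let $I_x=\mu\sum_zb_zm(z,x)N_z$ be the rate at which $x$ receives mutants.

**Lemma 5.** Start with $O(K)$ individuals. With probability $1-O(e^{-\Lambda^2})$, the following holds on $[0,\Lambda^2]$, with uniform error terms. The population is $O(K)$, and there are absolutely continuous functions $Z_x=(1+O(1/\Lambda))(N_x+\Lambda^6)$ with
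$$\dot Z_x=\big(f_x(Z/K)+o(1)\big)Z_x+(1+o(1))\,\mu\sum_zb_zm(z,x)Z_z+O(\Lambda^6).\tag{3}$$

We call such paths *good*.

*Proof.* For large $C_0$, deaths are at least twice as frequent as births when the population exceeds $C_0K$. An excursion above this level reaches $2C_0K$ with probability $O(2^{-C_0K})$. The expected number of excursions is $O(K\Lambda^2)$. So we may stop the process at level $2C_0K$.

Put
$$U=\ln(N_x+\Lambda^6),\qquad \iota=\frac{I_x}{N_x+\Lambda^6},\qquad \beta=\frac{(f_x(N/K)-b_x\mu)N_x}{N_x+\Lambda^6}+\iota,$$
and $M_t=U_t-U_0-\int_0^t\beta$. Expanding the jumps to second order shows that both processes
$$\exp\Big(\pm\Lambda^3M_t-C\int_0^t(1+\iota)\Big)$$
are supermartingales. Outside an event of probability $2e^{-\Lambda^2}$, therefore,
$$|M_t|\le\Lambda^{-3}\Big(\Lambda^2+C\int_0^t(1+\iota)\Big)\quad\text{for all }t.$$
Since $U=O(\Lambda)$ and $\beta-\iota$ is bounded, we also have $\int_0^t\iota\le C\Lambda^2+|M_t|$ for $t\le\Lambda^2$. Together these give $M=O(1/\Lambda)$. Now take $Z_x(t)=\exp(U_0+\int_0^t\beta)$. ∎

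We use the standard stability of an asymptotically stable equilibrium $a$ of a smooth vector field $F$ under perturbations $\dot\xi=F(\xi)+r(t)$.

> **(S)** For each $\varepsilon>0$ there is $\delta>0$ such that, if $|r|\le\delta$, solutions starting within $\delta$ of $a$ stay within $\varepsilon$. If $r\to0$ uniformly as $K\to\infty$, solutions starting in a fixed compact subset of the basin tend to $a$ uniformly on $t\ge t_K$, for any $t_K\to\infty$.

Both statements follow by iterating continuous dependence on a fixed time interval.

Fix a small $\varepsilon>0$, and then a sufficiently small $\delta\in(0,\varepsilon)$. Put $H=\lceil\Lambda^7\rceil$. For a start in $W_\delta(\mathbf v)$, let $\tau$ be the first time at which a trait outside $V_\alpha(\mathbf v)$ has $H$ individuals. That trait is the *trigger*. Put $\xi_x=Z_x/(K\mu^{\ell(x)})$ for $x\in V_\alpha(\mathbf v)$, and $y^K_x(t)=\ln Z_x(t\Lambda)/\Lambda$.

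**Lemma 6.** (a) On good paths from $W_\delta(\mathbf v)$, up to time $\tau\wedge\Lambda^2$, the vector $\xi$ stays within $\varepsilon/2$ of $a$, and it equals $a+o(1)$ from time $\Lambda$ on. A trigger is fit. With probability $1-o(1)$, no trait outside $V_\alpha(\mathbf v)$ appears before time $\Lambda^2$.

(b) Suppose good paths satisfy $Z(\cdot\,\Lambda)/K\to\bar n(\mathbf v)$ and $y^K\to y^{\mathbf v}$ uniformly on $[s,t]$, where $s<t$. Then $\xi(t\Lambda)\to a$.

*Proof.* In both situations, (3) gives
$$\dot\xi_x=\big(f_x(\xi_{\mathbf v})+o(1)\big)\xi_x+(1+o(1))\sum_{z:\,\ell(z)=\ell(x)-1}b_zm(z,x)\xi_z+o(1),$$
where $\xi_{\mathbf v}$ denotes the resident coordinates. The limiting system is triangular, and $a$ is asymptotically stable for it.

For (a), apply (S). Unfit traits outside $V_\alpha(\mathbf v)$ satisfy $\dot Z_x\le-cZ_x+O(\Lambda^6)$, so they stay below $H$. Mutants leave $V_\alpha(\mathbf v)$ at rate $O(\mu^{\eta_0})=o(\Lambda^{-2})$.

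For (b), use induction on $\ell(x)$. The initial value is $\xi_x(s\Lambda)=e^{o(\Lambda)}$, and the linear equation forgets it in time $o(\Lambda)$. ∎

**Lemma 7.** Every sequence of good paths from $W_\delta(\mathbf v)$ with $K\to\infty$ has a subsequence that converges to a history, in the following sense:

- $y^K\to y$ locally uniformly;
- for rational $t$, the support of $N(t\Lambda)$ is eventually $A(t)$;
- $N(t\Lambda)/K\to\bar n(\mathbf u)$ locally uniformly in the interior of each phase with residents $\mathbf u$.

If all the paths have trigger $w$ and $\tau=O(\Lambda)$, then $w$ is a founder.

*Proof. Compactness.* Put $\tilde Z_x=\sum_z\mu^{\ell(z,x)}Z_z$. By (3), $|\dot{\tilde Z}_x|\le C\tilde Z_x$, and $\dot Z_x\ge-CZ_x+c\mu Z_z$ for $z\to x$. Integrating along geodesics gives $Z_x(t+1)\ge c\tilde Z_x(t)$. Since $Z_x(0)\asymp\tilde Z_x(0)$, we get $Z_x\asymp\tilde Z_x$ throughout.

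Thus $\mu Z_z\le CZ_x$ for $z\to x$, and the $y^K$ are uniformly Lipschitz. Pass to a subsequence along which $y^K$ and the supports at rational times converge. The limit satisfies $y_x\ge y_z-\ell(z,x)$.

*Within a phase.* Suppose the densities are close to $\bar n(\mathbf u)$ just after time $s$. This equilibrium remains asymptotically stable when the unfit traits are included. By (S), the densities converge to it as long as all fit traits have height below $\alpha$. Write $f_x=f(x,\mathbf u)$. By (3), almost everywhere on $\{y_x>0\}$,
$$\dot y_x\ge f_x,\quad\text{with equality if }y_x>y_z-1\text{ for all parents }z.\tag{4}$$
Let $\hat y_x$ be the right side of (1). Then (4) gives $y\ge\hat y$.

We claim that $\dot{\hat y}_x\ge f_x$ almost everywhere on $\{y_x>0\}$. If $\hat y_x(t)=0$, then $x$ is unfit and the claim is clear. Otherwise let $z$ attain the maximum in (1), so that the slope is $f_z$. Let $r\ge s$ be the time from which the $z$-term is positive. Then $t_x\le r$. Suppose $f_z<f_x$. At time $r$ the $x$-term is at least the $z$-term: either $r=s$, or the $z$-term vanishes at $r$ and $f_x>f_z>0$. So the $x$-term is strictly larger at $t$, a contradiction.

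Now let $\Delta=\max_x(y_x-\hat y_x)$, so that $\Delta(s)=0$. Where $\Delta>0$, choose a maximiser $x$ of greatest height. A parent with $y_z=y_x+1$ would be a higher maximiser, since $\hat y_z\le\hat y_x+1$. So equality holds in (4), and $\dot\Delta\le0$ almost everywhere on $\{\Delta>0\}$. This proves (1).

*Change of phase.* Suppose the phase ends at $s'$ with a single invader $w$, and the history does not stop. By (1), all traits outside $\mathbf u\cup\{w\}$ have height below $\alpha$ near $s'$.

Take $\delta'$ small. While $Z_w\le\delta'K$, (S) keeps the residents near equilibrium, and near time $s'\Lambda$ the function $Z_w$ grows at rate at least $f_w/2$. So it reaches $\delta'K$ at time $(s'+o(1))\Lambda$. The densities on $\mathbf u\cup\{w\}$ then lie in a fixed compact set of positive vectors, and (S) brings them to $\bar n(\mathbf u')$. By stability, the traits of $(\mathbf u\cup\{w\})\setminus\mathbf u'$ are unfit for $\mathbf u'$. So the next phase has positive length, and we continue by induction.

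*The trigger.* Assume $\tau/\Lambda\to t_0$. No fit trait takes off before $t_0$. Since $H\gg\Lambda^6$, equation (3) makes $Z_w$ grow exponentially from time $\tau$ on. So $w$ takes off at $t_0$. ∎

## 5. Transition probabilities

### Rare histories

**Lemma 8.** Fix $s<t$, disjoint sets $B,B'\subseteq V$ and numbers $p'_x>0$ for $x\in B$. Consider the event that, during $(s\Lambda,t\Lambda]$:

- each $x\in B$ receives a mutant at a moment when $I_x\le\mu^{p'_x}$;
- each $x\in B'$ receives none and satisfies $1\le N_x\le\mu^{-\eta}$ throughout;
- if $B'\neq\emptyset$, then $|N/K-\bar n(\mathbf u)|\le\eta$ throughout, for a given community $\mathbf u$ disjoint from $B'$.

Let $k<\sum_Bp'_x+(t-s)\sum_{B'}|f(x,\mathbf u)|$. If $\eta$ is small enough, this event has conditional probability $o(\mu^k)$, uniformly in the past up to time $s\Lambda$.

*Proof.* Fix $\gamma\in(0,1)$. For $x\in B'$ put $f=f(x,\mathbf u)$, and let $\mathcal L_0$ generate the linear birth–death process with rates $b_x$ and $b_x-f$. We construct $\phi_x$ with $\phi_x(0)=0$ such that, for $n\ge1$,
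$$\frac cn\le\phi_x(n)\le Cn,\qquad n|\phi_x(n\pm1)-\phi_x(n)|\le C\phi_x(n),\qquad \mathcal L_0\phi_x\le-\gamma|f|\phi_x .$$

If $f<0$, take $\phi_x(n)=n$. If $f>0$, put $q=1-f/b_x$ and
$$\phi_x(n)=\int_q^1\Big(\frac{1-u}{u-q}\Big)^{\gamma}nu^{n-1}\,du .$$
Since $\mathcal L_0u^n=b_x(1-u)(q-u)nu^{n-1}$, integration by parts gives $\mathcal L_0\phi_x=-\gamma f\phi_x$. Beta integrals give $\phi_x(n)\asymp n^{-\gamma}$ and increments of size $O(n^{-\gamma-1})$.

We now define processes in the real time $r$. For $x\in B'$, take
$$\phi_x(N_x(r))\,e^{(\gamma|f|-C'\eta)(r-s\Lambda)},$$
set to zero once $x$ receives a mutant. For $x\in B$, take $\mu^{p'_x}(t\Lambda-r)$ plus the number of mutants received since $s\Lambda$ at moments when $I_x\le\mu^{p'_x}$.

Stop these processes when the third condition fails. They are then nonnegative supermartingales, and no two jump at the same time. So their product is a supermartingale. Comparing its initial and final values bounds the probability by
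$$C\prod_{x\in B}\Lambda\mu^{p'_x}\ \prod_{x\in B'}\mu^{(\gamma|f(x,\mathbf u)|-C'\eta)(t-s)-2\eta}.$$
Choose $\gamma$ close to 1, and then $\eta$ small. ∎

We cut the evolution into *steps*. Start in $W_\delta(\mathbf v)$ with $\mathbf v\in S$. Let $D'$ be the first integer $j\ge1$ such that $N(j\Lambda)\in W_\delta(\mathbf w)$ for some $\mathbf w\in S$. Given an integer cutoff $T$, the step lasts a time $D\Lambda$, where $D=D'\wedge T$. Its *result* is $X=\mathbf w$ if $D'\le T$, and $X=\dagger$ otherwise.

Let $E_w$ be the event that $\tau\le D\Lambda$ and the trigger is $w$. All estimates below are uniform over the starting state. By Lemma 6,
$$\mathbb P(D=1,\ X=\mathbf v,\ \tau>\Lambda)\to1.\tag{5}$$

**Proposition 9.** Let $k>0$.

(i) If all histories from $\mathbf v$ that end in $\dagger$ cost more than $k$, then $\mathbb P(X=\dagger)=o(\mu^k)$ for all large $T$.

(ii) Let $\mathbf w\in S$. If all histories from $\mathbf v$ with founder $w$ that end in $\mathbf w$ or $\dagger$ cost more than $k$, then $\mathbb P(E_w,\ X=\mathbf w)=o(\mu^k)$ for every $T$.

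*Proof.* Consider finite intersections of events from Lemma 8, over disjoint time intervals and with rational data. Call such an intersection *rare* if its probability is $o(\mu^k)$. There are countably many rare events; enumerate them.

Suppose we have events $F_j$, depending on $K$, none of which has probability $o(\mu^k)$. For each $j$ we can choose $K_j>j$ and a good path in $F_j$ that avoids the first $j$ rare events. By Lemma 7, a subsequence converges to a history. We claim that its cost is at most $k$.

Otherwise, take a partition with $\sum_iJ(t_{i-1},t_i)>k$. Along a further subsequence, the set $B_i$ of traits that receive mutants in the $i$th interval is constant. Ordering its elements by their first mutant shows that $B_i$ is admissible. Apply Lemma 8 to each interval with these choices:

- $B$ consists of the $x\in B_i$ with $\min p_x>0$, and $p'_x$ is slightly below this minimum;
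- $B'$ consists of the $x\in A(t_i)\setminus B_i$ with positive upkeep;
- $\eta$ is small.

The intersection of these events is rare, yet it contains all but finitely many of the chosen paths. This contradiction proves the claim.

If (i) fails, take $F_j=\{D'>j\}$. The limit has cost at most $k$, so it ends in some $\mathbf w\in S$. By Lemmas 4(a) and 6(b), the paths eventually lie in $W_\delta(\mathbf w)$ at one fixed integer multiple of $\Lambda$. This contradicts $D'>j\to\infty$.

If (ii) fails, let $F_j$ be the event that $E_w$ occurs, $X=\mathbf w$, and the process stays in $W_\varepsilon(\mathbf w)$ for a further time $j\Lambda$. By Lemma 6(a), the last requirement only multiplies the probability by $1-o(1)$. The limit has founder $w$, ends in $\mathbf w$ or $\dagger$, and costs at most $k$. This is again a contradiction. ∎

### Sharp rates for all channels

**Lemma 10.** For a channel $(\mathbf v,w)$, any $T$ and all large $K$,
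$$\mathbb P(E_w)=(1+O(\varepsilon))\,\Lambda R(\mathbf v,w)K\mu^{\ell(w)}.$$
The implied constant does not depend on $\varepsilon$ or $T$.

*Proof.* Write $f_x=f(x,\mathbf v)$. Let $\rho$ be the minimum of $\tau$, $D\Lambda$ and the first time at which $|N_x/(K\mu^{\ell(x)})-a_x|>\varepsilon$ for some $x\in V_\alpha$. On good paths, $\rho=\tau\wedge D\Lambda$. By (5), $\rho=\Lambda$ with probability $1-o(1)$, and $\mathbb E\rho\sim\Lambda$.

Let $\Gamma$ be the set of traits outside $V_\alpha$ that lie on geodesics from $\mathbf v$ to $w$. Before $\rho$, every $x\notin V_\alpha$ has $I_x\le CH\mu^{p_x}$, with prices taken at $y^{\mathbf v}$. So Lemma 8 and (2) give
$$\mathbb P(x\text{ appears by }\rho)\le K\mu^{\ell(x)-o(1)}\qquad(x\notin V_\alpha),\tag{6}$$
$$\mathbb P(x\text{ and a fit trait other than }x\text{ appear by }\rho)\le K\mu^{\ell(x)+\eta_0-o(1)}\qquad(x\in\Gamma).\tag{7}$$

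For a stopping time $\rho'\le\rho$, put
$$O_x=\mathbb E\int_0^{\rho'}N_x,\qquad M_x=\mathbb E\int_0^{\rho'}I_x=\mu\sum_zb_zm(z,x)O_z .$$
For $z\in V_\alpha$ we have $O_z=(a_z+O(\varepsilon))K\mu^{\ell(z)}\mathbb E\rho'$. For $x\in\Gamma$, (6) shows that the parents with $\ell(z)\ge\ell(x)$ contribute $o(K\mu^{\ell(x)})$ to $M_x$. All other parents lie in $\Gamma\cup V_\alpha$. For $x\in\Gamma\setminus\{w\}$, Dynkin's formula gives
$$(|f_x|+O(\varepsilon))\,O_x=M_x-\mathbb EN_x(\rho').\tag{8}$$

Finally, let $\mathcal L$ be the generator of $N$, and let $d'=b_w-f_w+O(\varepsilon)$ be the current death rate of a $w$-individual. For $q\in[0,1)$,
$$\mathcal L(1-q^{N_w})=(1-q)\Big[N_wq^{N_w-1}\big(b_w(1-\mu)q-d'\big)+q^{N_w}I_w\Big].\tag{9}$$

*Upper bound.* Take $\rho'=\rho$. Induction on $\ell(x)$ in (8) gives $O_x\le(1+C\varepsilon)a_x\Lambda K\mu^{\ell(x)}$ for $x\in\Gamma\setminus\{w\}$. Hence
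$$\frac{f_w}{b_w}M_w\le(1+C\varepsilon)\Lambda R(\mathbf v,w)K\mu^{\ell(w)}.\tag{10}$$
For $q=(1-f_w/b_w-C\varepsilon)_+$, the first term in (9) is nonpositive. So $(1-q^H)\,\mathbb P(N_w(\rho)=H)\le(1-q)M_w$, which gives the upper bound.

*Lower bound.* For a large constant $n_0$, we have $\mathcal L\ln(1+N_w/n_0)\ge c\,\mathbf 1_{N_w>0}$ before $\rho$. The probability that $w$ appears by $\rho$ is at most $M_w$. Therefore
$$\mathbb E\int_0^\rho\mathbf 1_{N_w>0}\le C(\ln H)\,\Lambda K\mu^{\ell(w)}.\tag{11}$$
By (11) and the bounds on $O_x$, there is a deterministic $t\in((1-\varepsilon)\Lambda,\Lambda)$ such that, for all $x\in\Gamma\setminus\{w\}$,
$$\mathbb E[N_x(t);\,t<\rho]=o(\Lambda K\mu^{\ell(x)}),\qquad \mathbb P(N_w(t)>0,\ t<\rho)=o(\Lambda K\mu^{\ell(w)}).$$

Take $\rho'=\rho\wedge t$. A good path with $\rho\le t$ has a fit trigger. So (7) yields
$$\mathbb EN_x(\rho')=o(\Lambda K\mu^{\ell(x)}),\qquad \mathbb P(N_w(\rho')>0)\le\mathbb P(E_w)+o(\Lambda K\mu^{\ell(w)}).$$
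Now (8) gives the reverse of (10), with the factor $1-C\varepsilon$. For $q=1-f_w/b_w+C\varepsilon$, the first term in (9) is nonnegative. Hence
$$\mathbb P(N_w(\rho')>0)\ge(1-q)\Big(M_w-\mathbb E\int_0^{\rho'}I_w\mathbf 1_{N_w>0}\Big).$$
The last integral is negligible by (11), since $I_w\le CH\mu^{\eta_0}$. ∎

**Proposition 11.** Assume (NS). There is a cutoff $T$ such that, for large $K$, all $\mathbf v\in S$ and all $\mathbf w\ne\mathbf v$ in $S\cup\{\dagger\}$,
$$|\mathbb P(X=\mathbf w)-\Lambda Q(\mathbf v,\mathbf w)|\le C\varepsilon\Lambda\operatorname{esc}(\mathbf v,\mathbf w).\tag{12}$$

*Proof.* For $\mathbf w=\dagger$, apply Proposition 9(i) with $k=g(\mathbf v,\dagger)-\alpha$.

Let $\mathbf w\in S$. An excursion of the $Q'$-chain that reaches $\dagger$ contains an added jump. The first added jump either starts at $\mathbf w$ or goes there with probability $1/|S|$. Thus $g(\mathbf v,\mathbf w)\le g(\mathbf v,\dagger)$, and $\mathbb P(X=\dagger)=o(\operatorname{esc}(\mathbf v,\mathbf w))$.

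A good path with $X=\mathbf w$ lies in $E_w$ for exactly one fit $w$. If $(\mathbf v,w)$ is not a channel of $\mathcal C$ with target $\mathbf w$, then (NS) and Proposition 9(ii) give $\mathbb P(E_w,X=\mathbf w)=o(\operatorname{esc}(\mathbf v,\mathbf w))$. If it is such a channel, then Lemma 4(b) and Proposition 9(ii) give
$$\mathbb P(E_w,\ X\ne\mathbf w)\le\mathbb P(X=\dagger)+o(K\mu^{\ell(w)}).$$
Sum over $w$, using Lemma 10 and $Q(\mathbf v,\mathbf w)\le\operatorname{esc}(\mathbf v,\mathbf w)$. ∎

## 6. Proof of Theorem 1

We must show that the errors in (12) do not accumulate. This needs two lemmas about generators on $n$ states. Their constants depend only on $n$, and all norms are supremum norms.

**Lemma 12.** Every generator $Q$ satisfies $\|Qe^{tQ}\|\le C/t$ and $\int_0^\infty\|Qe^{tQ}\|\,dt\le C$.

*Proof.* We use two classical facts.

- The eigenvalues $\lambda_j$ of $Q$ satisfy $\operatorname{Re}\lambda_j\le-2\eta|\lambda_j|$, where $2\eta=\sin(\pi/n)$ and $n\ge2$ (Dmitriev and Dynkin [DD]).
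- The entries of $\operatorname{adj}(s-Q)$ are polynomials in $s$ with nonnegative coefficients (the matrix-forest theorem [AC]).

The rows of $s\operatorname{adj}(s-Q)$ sum to $\det(s-Q)$. So for complex $s$,
$$\|s(s-Q)^{-1}\|\le\frac{\det(|s|-Q)}{|\det(s-Q)|}\le\prod_j\frac{|s|+|\lambda_j|}{|s-\lambda_j|}.$$
Consider the union of the discs $|s-\lambda_j|\le\eta|\lambda_j|$ over $\lambda_j\neq0$. On its boundary, the product is at most $(1+2/\eta)^n$. The eigenvalue $0$ is semisimple, so $Qe^{tQ}$ is the Cauchy integral of $se^{st}(s-Q)^{-1}$ over this boundary. Hence $\|Qe^{tQ}\|\le C\sum_j|\lambda_j|e^{-\eta|\lambda_j|t}$, and both bounds follow. ∎

For a function $\varphi$ on $S\cup\{\dagger\}$, put
$$|\nabla\varphi|(\mathbf v)=\sum_{\mathbf w\ne\mathbf v}\operatorname{esc}(\mathbf v,\mathbf w)\,|\varphi(\mathbf w)-\varphi(\mathbf v)|.$$

**Lemma 13.** For small $\varepsilon_1>0$ there is a $C\varepsilon_1$-Lipschitz map $\mathcal U$ on functions, with $\mathcal U0=0$, such that
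$$Q'\mathcal U\varphi\ge\varepsilon_1|\nabla(\varphi+\mathcal U\varphi)|-C\varepsilon_1\|Q'\varphi\|.$$

*Proof.* Let $\nu(\varphi)=\max(Q'\varphi)_-$. For a pair $\{\mathbf v,\mathbf w\}$, let $\psi$ agree with $\varphi$ on the pair and be $Q'$-harmonic elsewhere. Then
$$Q'\psi(\mathbf v)=\operatorname{esc}(\mathbf v,\mathbf w)\big(\varphi(\mathbf w)-\varphi(\mathbf v)\big).$$
Put $\chi=\max(\psi,2\varphi-\psi)$. At each state, $Q'\chi$ is at least $Q'$ applied to any branch that attains the maximum there. Off the pair, this gives $Q'\chi\ge-2\nu(\varphi)$. On the pair both branches attain the maximum, so $Q'\chi\ge|Q'\psi|-2\nu(\varphi)$.

Let $\mathcal T\varphi$ be the sum of $\chi$ over all pairs. Then $\mathcal T$ is $2n^2$-Lipschitz, $\mathcal T0=0$, and
$$Q'\mathcal T\varphi\ge|\nabla\varphi|-n^2\nu(\varphi).$$
In particular, $\nu(\mathcal T^j\varphi)\le n^{2j}\nu(\varphi)$. Set $\mathcal U\varphi=\sum_{j\ge1}\varepsilon_1^j\mathcal T^j\varphi$. Then
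$$Q'\mathcal U\varphi\ge\sum_{j\ge1}\varepsilon_1^j\big(|\nabla\mathcal T^{j-1}\varphi|-n^{2j}\nu(\varphi)\big),$$
and the triangle inequality for $|\nabla\cdot|$ finishes the proof. ∎

**Proof of (a).** Start in $W_\delta(\mathbf v)$. Fix $\mathbf w\in S$ and $t\in[\Lambda,T_0\theta]$. Let $\varepsilon_1=C\varepsilon$ be the factor in (12), and put
$$u(s)=e^{(t-s)Q}\mathbf 1_{\mathbf w},\qquad \omega(s)=\|Qu(s)\|,\qquad G(s)=u(s)+\mathcal Uu(s).$$
Since $\|Q'-Q\|\le C/\theta$, Lemma 13 gives
$$QG-\varepsilon_1|\nabla G|\ge Qu-C\varepsilon(\omega+1/\theta).\tag{13}$$
Since $\Lambda\|Q\|\to0$, we also have $Qu(s')=Qu(s)+o(\omega(s))$ whenever $|s'-s|\le T\Lambda$.

Perform successive steps, with end times $s_j$ and results $X_j$, starting from $(s_0,X_0)=(0,\mathbf v)$. Stop at the first index $j^*$ with $X_{j^*}=\dagger$ or $s_{j^*}\ge t-(T+1)\Lambda$. Let $\mathbb E_j$ denote conditional expectation at time $s_j$.

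For $j<j^*$, (12) and (13) give
$$\mathbb E_j\big[G(s_j,X_{j+1})-G(s_j,X_j)\big]\ge\Lambda Qu(s_j,X_j)-C\varepsilon\Lambda\big(\omega(s_j)+1/\theta\big).$$
The equation $\dot u=-Qu$, the Lipschitz bound for $\mathcal U$, and (5) give
$$\mathbb E_j\big[G(s_{j+1},X_{j+1})-G(s_j,X_{j+1})\big]\ge-\Lambda Qu(s_j,X_j)-(C\varepsilon+o(1))\Lambda\omega(s_j).$$

Add these inequalities and sum over $j<j^*$. By Lemma 12, $\sum_j\Lambda\omega(s_j)\le2\int_0^t\omega\le C$. Also $\sum_j\Lambda/\theta\le T_0$. Since $\|G-u\|\le C\varepsilon$, we obtain
$$\mathbb E\,u(s_{j^*},X_{j^*})\ge e^{tQ}(\mathbf v,\mathbf w)-C\varepsilon-o(1),$$
where $C$ depends on $T_0$ but not on $\varepsilon$.

The left side equals $\mathbb P(X_{j^*}=\mathbf w)+o(1)$. On that event, $t-s_{j^*}\in[\Lambda,(T+1)\Lambda]$. So Lemma 6(a) gives, for every fixed $\delta'\in(0,\delta]$,
$$\mathbb P\big(N(t)\in W_{\delta'}(\mathbf w)\big)\ge e^{tQ}(\mathbf v,\mathbf w)-C\varepsilon-o(1).\tag{14}$$

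By the proof of Lemma 6(a), the process started at an asymptotic ESC lies in $W_\delta(\mathbf v_0)$ at time $\Lambda$ with probability $1-o(1)$. A time shift by $\Lambda$ changes $e^{tQ}$ by $o(1)$.

Now iterate (14) with the Markov property, taking $\delta'$ below the radius in the theorem, and let the auxiliary $\varepsilon$ tend to zero. The differences in (a) then have nonnegative lower limits, uniformly in the times. The wells are disjoint and the probabilities for $Y$ sum to one. So all the differences tend to zero.

**Proof of (b).** Let $P^K(t)=e^{t\theta Q}$. For $\lambda>0$, its Laplace transform $(\lambda-\theta Q)^{-1}$ is a bounded rational function of $\mu$, so it converges. By Lemma 12, the $P^K$ are locally equicontinuous on $(0,\infty)$ and have uniformly bounded variation. They therefore converge to a continuous stochastic semigroup $P$, and $\Pi=P(0+)$ exists.

The matrix $\Pi$ is stochastic and idempotent, and $P=\Pi P\Pi$. Decomposing $\Pi$ into recurrent classes gives $\Pi(\mathbf v,\mathbf w)=\sum_ih_i(\mathbf v)\pi_i(\mathbf w)$. The matrices $(\pi_iP(t)h_j)_{i,j}$ form a stochastic semigroup that tends to the identity as $t\downarrow0$. So they equal $e^{t\hat Q}$ for a generator $\hat Q$. The statement about $N$ follows from (a).

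**Proof of (c).** The derivative of $P^K$ is bounded at each $t>0$, so $Q_1P(t)=0$. Hence $P=\Pi_1P$, where $\Pi_1=\lim_{s\to\infty}e^{sQ_1}$. Also $\frac{d}{dt}\Pi_1P^K=\Pi_1Q_2P^K$. In the limit,
$$P(t)=\Pi_1+\int_0^t\Pi_1Q_2P(s)\,ds,$$
which gives the claim. ∎

## 7. Proofs of Theorems 2 and 3

Given a partition and minimising sets $B$, say that $x$ is *bought* in an interval if it belongs to the corresponding $B$. We use two consequences of the definition of $J$.

- A trait alive at the end of an interval is either bought in it, or is alive at its start and pays its upkeep.
- Every bought trait is reached from $A(0)$ along a path of bought traits.

### Proof of Theorem 2

(i) Let $L(\mathbf v)$ be the distance from $\mathbf v$ to its nearest fit trait. The hypotheses of [EK] say three things. First, $L(\mathbf v_0)\ge L$. Second, the nearest fit traits of every ESC with $L(\mathbf v)\le L$ give channels. Third, from any ESC with $L(\mathbf v)=L$, the jump chain along these channels almost surely returns to $\{L(\cdot)\ge L\}$.

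Let $S$ be the set of ESCs reachable from $\mathbf v_0$ along these channels, and let $\mathcal C$ consist of those channels that start in $S$. By Lemma 4(b), every irregular history from $\mathbf v$ has width greater than $\min(L(\mathbf v),L)$. It remains to show that $g(\mathbf v,\cdot)\le L(\mathbf v)$ when $L(\mathbf v)<L$.

By the third hypothesis, a self-avoiding path of channels leads from such a $\mathbf v$ to a first state with $L(\cdot)\ge L$. The $Q'$-chain starts along this path at a rate of order $K\mu^{L(\mathbf v)}$ and completes it with probability bounded below. At its end all rates are $O(1/\theta)$, so each added jump has probability bounded below. This proves (NS).

The jump probabilities of $Y$ do not depend on $K$. Between two slow jumps, $Y$ makes finitely many fast jumps, in total time $o(\theta)$. So its limit is the process of [EK].

(ii) The inserted traits are always unfit. By (1) and induction over phases, the $i$th inserted trait on a path has height at most $(\alpha-i)_+$. So peaks always have positive price, and each arc $(v,w)$ is a channel with target $w$.

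Buying a peak other than the initial peak $v$ costs at least $\ell_0-\alpha$, counting the traits on an incoming path. For two different peaks these costs add. A history of width at most $L<2\ell_0-\alpha$ therefore buys at most one peak $w\ne v$, and $(v,w)$ is then an arc. Either $w$ never takes off, or it replaces $v$ permanently. In both cases the history is regular. Since $g\le L$, (NS) follows. ∎

### Histories that stay in the cycle

In Theorem 3 we have $\alpha<1$. So only the term $z=x$ matters in (1), and all prices are at least $1-\alpha$. The pairs $(i,i+1)$ and $(1,5)$ are channels. Call a phase with resident $i$ an *$i$-phase*.

**Lemma 14.** Suppose $\prod_i|f(i,i+1)|>\prod_if(i+1,i)$. Consider a history of finite cost from $1$, $2$ or $3$ in which neither 4 nor 5 reaches height $\alpha$. Then it ends in $1$, $2$ or $3$.

*Proof.* Only trait $i+1$ can end an $i$-phase. So we need only exclude infinitely many phases.

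Let the $j$th phase have resident $i$. Let $z_j>0$ be the value of $\alpha-y_{i+1}$ at its start, and put $r_j=|f(i-1,i)|/f(i+1,i)$. The phase lasts at least $z_j/f(i+1,i)$, and trait $i-1$ is the invader of the next phase. Hence
$$z_{j+1}\ge\min(\alpha,r_jz_j).\tag{15}$$
Any three consecutive $r_j$ have the same product $r^3>1$. If $r_jz_j\le\alpha\sqrt r$ held for all large $j$, then (15) would give $z_{j+1}\ge r_jz_j/\sqrt r$, and so $z_j\to\infty$. This is impossible.

Thus, in infinitely many phases, trait $i-1$ spends a time bounded below at height zero, and it is alive in the next phase. Each time it must be bought or pay its upkeep. So the cost is infinite. ∎

### Proof of Theorem 3(a)

Take $S=\{1,2,3,5\}$ with the four channels above. Then $g=1$ between states of the cycle, and $g\le2$ always. By Lemma 4(b), every irregular history has width greater than 1, and those from 5 have infinite width.

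Consider an irregular history of finite cost from the cycle. Until 5 reaches height $\alpha$, trait 4 is unfit, so $y_4=0$ and $p_5=1$. If 5 is never alive, the history ends in the cycle by Lemma 14, and its width exceeds $g=1$.

Suppose instead that 5 is alive at some time. Then 4 and 5 are bought before 5 reaches height $\alpha$. If a trait of the cycle is a founder, it is bought too, and the width is at least
$$\alpha+2(1-\alpha)+1>2 .$$
If 5 is the only founder, then Lemma 4(b) and irregularity give width greater than 2.

So (NS) holds. By Theorem 1(c), the cluster $\{1,2,3\}$ has law $\pi$ and jumps to 5 at rate $\pi(1)R(1,5)$. Extinction of the cycle is irreversible, so Theorem 1(a) gives the limit law of $T_{\rm ex}$. ∎

### Proof of Theorem 3(b)

All monomorphic equilibria equal 1, so the stated values are indeed the fitnesses. For $x\ne z$ we have $c(x,z)c(z,x)\ge5>c(x,x)c(z,z)$. At a polymorphic positive equilibrium, all principal $2\times2$ minors of the Jacobian are therefore negative. Its characteristic polynomial has a negative coefficient, so the equilibrium is unstable.

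Let $S$ now consist of all five traits.

**Step 1: costs.** *A history from the cycle with cost below $7/5$ either ends in the cycle, or ends in 4 and costs at least $\frac35(2+\kappa)$.*

Every purchase costs at least $2/5$. By Lemma 14, we may assume that 4 or 5 reaches height $\alpha$, for the first time at $t^*$. Trait 4 is then bought before $t^*$.

By (15), each phase completed before $t^*$ lasts at least $3/5$. In such a phase, a trait of fitness $-3$ spends a time at least $2/5$ at height zero. Its upkeep through the phase is at least $6/5$, up to an error that vanishes for fine partitions.

*Start at 2 or 3.* Trait 4 is not alive before 1 takes off, since that would cost $2/5+1$. In the first 3-phase, trait 4 thus starts no earlier than trait 1 and grows at half its speed. So $y_4\le3/10$ until the second 3-phase. During this period 5 is absent, since buying 1, 4 and 5 would cost at least $2/5+2/5+7/10$.

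Hence a second 3-phase begins before $t^*$. By then each of $1,2,3$ has been bought, or kept alive through a phase in which its fitness is $-3$. Together with the purchase of 4, this costs at least $8/5$, a contradiction.

*Start at 1.* Before the first 3-phase we have $y_4=0$, so 5 is absent, since it would cost $2/5+1$. The history therefore passes through a 2-phase $[s,s']$ into a 3-phase, and it buys 2, 3 and 4.

No fourth purchase is affordable. So 5 is never alive, and 1 is absent from time $s'$ on. Trait 4 therefore ends the 3-phase, and the history ends in 4.

Take a fine partition, and let 4 be bought in the interval that starts at $r$. Trait 1 is alive at $r$, so $r<s'$. Up to errors vanishing with the mesh:

- the purchases of 2 and 3 cost at least $4/5$;
- the price of 4 and the upkeep of 1 add up to at least $2/5+3(r-s)_+$;
- the upkeep of 4 is at least $\kappa\,(s'-\max(r,s))$.

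The total is at least $6/5+\kappa(s'-s)\ge\frac35(2+\kappa)$. This completes Step 1. It also justifies the remark on widths after Theorem 3.

Since $\mu=K^{-5/3}$, Proposition 9 now gives, for each small $\eta>0$, a cutoff $T$ such that steps from the cycle satisfy
$$\mathbb P(X=\dagger)=o(K^{-7/3+\eta}),\qquad \mathbb P(X\notin\{1,2,3\})=o(K^{-2-\kappa+\eta}).\tag{16}$$
A union bound gives $T_{\rm ex}\ge K^{2+\kappa-\eta}$ with probability tending to one.

**Step 2: an escape route.** *From $W_\delta(1)$, we have $\mathbb P(T_{\rm ex}\le C\Lambda)\ge K^{-2-\kappa-o(1)}$.*

Mutations occur at total rate $O(K\mu)$. Forbidding them for a time $O(\Lambda)$ therefore costs only a factor $1-o(1)$ relative to the mutation-free process, to which Lemma 5 also applies. We prescribe the following stages and forbid all other mutations.

1. A 2-mutant is born within unit time and grows to $H$ individuals in time $O(\ln H)$. By comparison with a supercritical birth–death process, this has probability at least $cK\mu$. By (3), the densities then enter a small fixed neighbourhood of $\bar n(2)$ within time $O(\Lambda)$, while still $N_1\ge cK$.

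2. In the next unit of time, one 3-mutant and one 4-mutant are born and stay alive. This has probability at least $c(K\mu)^2$.

3. Trait 3 grows to $H$ individuals in time $O(\ln H)$, while the 4-individual neither dies nor reproduces. This has probability $K^{-o(1)}$. Reset the clock to zero.

4. By (3) and (S), the densities are now $\bar n(2)+o(1)$ during $[\eta\ln K,(1-\eta)\ln K]$, and $\bar n(3)+o(1)$ during $[(1+\eta)\ln K,\frac32\ln K]$. On good paths, $N_4$ therefore dominates a linear birth–death process with bounded deterministic rates, whose growth rate is $-\kappa-\eta$ on the first interval and $1/4$ on the second. This process has at least $H$ individuals at time $\frac32\ln K$ with probability at least $K^{-\kappa-O(\eta)}$.

   Similarly, $N_1$ is dominated by a process whose mean at time $\ln K$ is $K^{-2+O(\eta)}$. So we may also require that trait 1 is extinct by then.

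5. By (3) and (S), trait 4 now replaces trait 3. Traits 2 and 3 are then subcritical, and they die out within time $O(\Lambda)$ with probability $1-o(1)$.

Since $(K\mu)^3=K^{-2}$ and $\eta$ is arbitrary, Step 2 follows.

**Step 3: the upper bound.** By Lemmas 4(b) and 10, Proposition 9 and (16), a step from $i$ has result $i+1$ with probability of order $\Lambda K\mu$. Its result differs from $i$ with probability $O(\Lambda K\mu)$, since on good paths this requires a mutation before time $\Lambda$.

Put $n=\lceil1/(\Lambda K\mu)\rceil$. From any state of the cycle, the expected number of the next $n$ steps that start in $W_\delta(1)$ is therefore at least $cn$. By Step 2, each such start is followed by extinction of the cycle within time $C\Lambda$ with probability at least $K^{-2-\kappa-\eta}$. At most $C+1$ of these events can occur together.

So a block of $n+C$ steps produces a result outside the cycle with probability at least $c'nK^{-2-\kappa-\eta}$. With probability tending to one, such a result occurs within $K^{2+\kappa+2\eta}$ steps. If $\kappa+3\eta<1/3$, then by (16) it is not $\dagger$, with probability tending to one. Thus $T_{\rm ex}\le T\Lambda K^{2+\kappa+2\eta}$ with probability tending to one. Letting $\eta\downarrow0$ completes the proof. ∎

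## References

[AC] R. Agaev, P. Chebotarev, Spanning forests of a digraph and their applications, *Autom. Remote Control* 62 (2001), 443–466.

[BCS] A. Bovier, L. Coquille, C. Smadi, Crossing a fitness valley as a metastable transition in a stochastic population model, *Ann. Appl. Probab.* 29 (2019), 3541–3589.

[BK] A. Bovier, A. Kraut, *Stochastic individual-based models*, arXiv:2607.11520.

[BL] V. Betz, S. Le Roux, Multi-scale metastable dynamics and the asymptotic stationary distribution of perturbed Markov chains, arXiv:1412.6979.

[C] N. Champagnat, A microscopic interpretation for adaptive dynamics trait substitution sequence models, *Stoch. Process. Appl.* 116 (2006), 1127–1160.

[CKS] L. Coquille, A. Kraut, C. Smadi, Stochastic individual-based models with power law mutation rate on a general finite trait space, *Electron. J. Probab.* 26 (2021).

[CM] N. Champagnat, S. Méléard, Polymorphic evolution sequence and evolutionary branching, *Probab. Theory Relat. Fields* 151 (2011), 45–94.

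[DD] N. Dmitriev, E. Dynkin, On characteristic roots of stochastic matrices, *Izv. Akad. Nauk SSSR Ser. Mat.* 10 (1946), 167–184.

[EK] M. Esser, A. Kraut, A general multi-scale description of metastable adaptive motion across fitness valleys, arXiv:2112.12675.

[EK2] M. Esser, A. Kraut, Crossing a fitness valley in a changing environment: with and without pit stop, arXiv:2503.19766.

[FK] M. Freidlin, L. Koralov, Metastable distributions of Markov chains with rare transitions, arXiv:1607.07866.

[FW] M. Freidlin, A. Wentzell, *Random Perturbations of Dynamical Systems*, Springer.
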